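\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\F{{\mathbb F}}
\def\m{{\mathfrak m}}
\def\p{{\mathfrak p}}
\def\q{{\mathfrak q}}
\def\cA{{\mathcal A}}
\def\cH{{\mathcal H}}
\def\rH{\tilde H}
\def\zero{\hat 0}
\def\const{\underline K}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\chara}{char}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\depth}{depth}

\begin{document}

\title[Lyubeznik numbers of arrangements and toric face rings]
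{Lyubeznik numbers of subspace arrangements and toric face rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a Gorenstein local ring containing a field, and let $I\subset S$
define an arrangement all of whose strata are cohomologically complete
intersections. We compute every Bass number of every module $H^q_I(S)$ from
the poset of strata and their dimensions. It follows that the Lyubeznik
numbers of an arbitrary arrangement of linear subspaces are combinatorial.
We also prove that, in characteristic $p>0$, the Lyubeznik numbers of the
toric face ring of a fan depend only on $p$ and the homeomorphism type of the
underlying cell complex, whatever the monoids are. In characteristic $0$ and
for normal monoids, this holds up to Krull dimension $3$ and fails in every
higher dimension.
\end{abstract}
\maketitle

\section{Introduction}
Let $K$ be a field, and $(S,\m)$ an $n$-dimensional Gorenstein local ring
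containing $K$. For an $S$-module $H$ and a prime ideal $\q$ with residue
field $\kappa(\q)$, the $i$-th {\it Bass number} is
$\mu_i(\q,H)=\dim_{\kappa(\q)}\Ext^i_{S_\q}(\kappa(\q),H_\q)$. When $S$ is
regular, the {\it Lyubeznik numbers}
$$\lambda_{i,j}(S/I)=\mu_i(\m,H_I^{n-j}(S))$$
are finite and depend only on the completion of $S/I$ (\cite{HuS,L}). They
are unchanged if $I$ is replaced by its radical. For the coordinate ring of
a cone, they are taken at the vertex. Following \cite{HeS}, we call a prime
ideal $\p\subset S$ a {\it cohomologically complete intersection} if
$H^q_\p(S)=0$ for all $q\ne\height\p$. Homology has coefficients in $K$. The
homology of a poset is that of its order complex, and
$\rH_{-1}(\emptyset)=K$.

For squarefree monomial ideals, the Bass numbers of $H^q_I(S)$ were found by
Yanagawa \cite{Y1}. \`Alvarez Montaner and Vahidi \cite{AV} expressed them
through the linear strands of the Alexander dual ideal. \`Alvarez Montaner
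and Yanagawa \cite{AY} proved that the Lyubeznik numbers of a
Stanley--Reisner ring are topological invariants of the simplicial complex,
and Shibata and Yanagawa \cite{SY} recently extended this to simplicial
posets. These results rest on a fine multigrading of $H^q_I(S)$ and the
theory of straight modules. That theory does not apply to two other standard
generalizations of Stanley--Reisner rings, and the following problems remain.
\begin{itemize}
\item[(I)] Are the Lyubeznik numbers of an arbitrary subspace arrangement
determined by its intersection poset and the dimensions of the intersections?
\item[(II)] Are the Lyubeznik numbers of a toric face ring topological
invariants of its cell complex?
\end{itemize}
Concerning (I), \`Alvarez Montaner, Garc\'ia L\'opez and Zarzuela \cite{AGZ}
found a filtration of $H^q_I(S)$ whose quotients are determined by the poset
(see \cite{ABZ} for generalizations). The Bass numbers depend on the
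extensions in this filtration, which \cite{AGZ} determines for coordinate
subspaces. To our knowledge, neither problem has been answered before.

In \S2, we attach complexes $C_j$ of vector spaces to a finite poset with a
dimension function. They come from the linear strands of a minimal
projective resolution over the incidence algebra.

In \S3, we prove the main theorem. If all strata of an arrangement are
cohomologically complete intersections, then each $H^q_I(S)$ can be
reconstructed from one linear strand, and its Bass numbers are Betti numbers
of the complexes $C_j$. The ring $S$ need not be graded or regular. We also
find the associated primes, and decide when the filtration above splits.

In \S4, we deduce that the answer to (I) is yes over every field. The same
formula applies to binomial edge ideals and to unions of Schubert varieties
in positive characteristic.

In \S5, we treat (II) for Cohen--Macaulay monoids, which include the normal
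ones. The answer is yes in positive characteristic. In characteristic $0$,
it is yes in Krull dimension at most $3$, and no in each dimension from $4$
on. In the affirmative cases we give a formula in terms of the local
homology sheaves of the cell complex.

In \S6, we remove the condition on the monoids in positive characteristic,
for toric face rings of fans. One case of (II) in positive characteristic is
not settled here: that of a complex which is not embedded as a fan and has a
monoid ring which is not Cohen--Macaulay.

\section{Linear strands of a poset with a dimension function}
Let $P$ be a finite poset with a smallest element $\zero$, and $d:P\to\Z$ a
function such that $a<b$ implies $d(a)<d(b)$. We do not assume that $P$ is
graded.

Suppose that $a<b$ and $d(b)=d(a)+1$. Then $b$ is a minimal element of
$P_{>a}$. Given a reduced cycle $z$ of $P_{>a}$, keep the chains that begin
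with $b$, and delete $b$ from each of them. The result is a reduced cycle
$z_b$ of $P_{>b}$, and we obtain a map
$$\partial_{a,b}:\rH_t(P_{>a})\longrightarrow\rH_{t-1}(P_{>b}),\qquad
[z]\longmapsto[z_b].$$

\begin{dfn}
For $c\in P$ and $j\in\Z$, let $C_j(c)$ be the cochain complex with
$$C_j(c)^i=\bigoplus_{\substack{a\ge c\\ d(a)=i}}\rH_{j-i-1}(P_{>a}),$$
whose differential has the components $\partial_{a,b}$. Set $C_j=C_j(\zero)$.
\end{dfn}

Lemma~\ref{E1} below shows that this is a complex. It is defined over the
prime field, so its Betti numbers depend only on $(P,d)$, $c$, $j$ and
$\chara K$.

A {\it $P$-module} $M$ consists of finite dimensional vector spaces $M_a$
for $a\in P$, and transitive linear maps $M_b\to M_a$ for $a\le b$. Let
$\const$ be the constant $P$-module. Let $K_{\le a}$ be the $P$-module which
is $K$ on $P_{\le a}$, with identity maps, and $0$ elsewhere. Then
$\Hom(K_{\le a},M)=M_a$. Hence the $K_{\le a}$ are the indecomposable
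projectives, and
\begin{equation}\label{hom}
\Hom(K_{\le a},K_{\le b})=
\begin{cases}K&\text{if $a\le b$,}\\0&\text{otherwise.}\end{cases}
\end{equation}

For a projective $P$-module $Q$, let $Q^{(i)}$ be the sum of its summands
$K_{\le a}$ with $d(a)\ge i$, and set $\gr^iQ=Q^{(i)}/Q^{(i+1)}$. By
\eqref{hom}, every map between projectives preserves this filtration. In
particular, a complex of projectives is filtered by subcomplexes.

\begin{lem}\label{E1}
Let $Q_\bullet$ be any bounded projective resolution of $\const$. Then
$C_j(c)$ is isomorphic to the complex
$$\cdots\longrightarrow H_{j-i}\bigl((\gr^iQ_\bullet)_c\bigr)\longrightarrow
H_{j-i-1}\bigl((\gr^{i+1}Q_\bullet)_c\bigr)\longrightarrow\cdots$$
formed by the connecting maps of the filtration.
\end{lem}

\begin{proof}
Any two such resolutions are homotopy equivalent, and the maps and
homotopies preserve the filtration. So the displayed complex is independent
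of $Q_\bullet$, and it is enough to compute it for one resolution. Take
$$B_t=\bigoplus_{a_0<\cdots<a_t}K_{\le a_0},$$
with the alternating sum of the deletions as the differential. Here the
deletion of $a_0$ uses the inclusion $K_{\le a_0}\to K_{\le a_1}$. The
complex $(B_\bullet)_c$ is the chain complex of the cone $P_{\ge c}$, so
$B_\bullet$ resolves $\const$.

Write $[a,z]$ for the chain obtained by putting $a$ in front of a chain $z$
of $P_{>a}$. Then $\partial[a,z]=z-[a,\partial z]$, where $\partial z$ is the
augmented boundary. Therefore $H_t((\gr^iB_\bullet)_c)$ is the sum of the
spaces $\rH_{t-1}(P_{>a})$ with $a\ge c$ and $d(a)=i$. If $z$ is a cycle,
then $\partial[a,z]=z$, and its image in $\gr^{i+1}$ is $\sum_b[b,z_b]$,
where $b>a$ and $d(b)=i+1$.
\end{proof}

From now on, $Q_\bullet$ denotes the {\it minimal} projective resolution of
$\const$. Its differential has no component between two copies of the same
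$K_{\le a}$. Give a summand $K_{\le a}$ of $Q_t$ the {\it weight} $d(a)+t$.
The differential sends it into summands $K_{\le b}$ of $Q_{t-1}$ with $b>a$,
so it does not lower the weight. Thus the summands of weight at least $j$
form a subcomplex $W_j$.

\begin{dfn}
The {\it $j$-th linear strand} of $(P,d)$ is $\lin_j=W_j/W_{j+1}$.
\end{dfn}

The differential of $\gr^iQ_\bullet$ is zero, and that of $\lin_j$ consists
of the components which raise $d$ by exactly one. So Lemma~\ref{E1} gives
the following.

\begin{cor}\label{strand}
The module $K_{\le a}$ occurs in $\lin_j$ only in homological degree
$j-d(a)$, with multiplicity $\dim_K\rH_{j-d(a)-1}(P_{>a})$. Moreover,
$$H_t\bigl((\lin_j)_c\bigr)\cong H^{j-t}(C_j(c))$$
for all $c$ and $t$. The differential of $\lin_j$ is zero if and only if
that of $C_j$ is zero.
\end{cor}

\begin{rem}
Linear strands of injective resolutions of squarefree modules, and their
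description by the dimension filtration, appear in \cite[\S3]{Y2}. The
construction above adapts this to a poset that need not be a face poset. For
simplicial complexes, it is related to the cellular perverse sheaves of
\cite{Vy}.
\end{rem}

\section{Local cohomology with support in an arrangement}
In this section, $(S,\m)$ is a Gorenstein local ring of dimension $n$
containing $K$.

\begin{dfn}
An {\it arrangement} is a finite non-empty set $\cA=\{\p_a\}_{a\in P}$ of
distinct prime ideals of $S$ which contains all minimal primes of
$\p_a+\p_b$ for all $a,b\in P$. We call $\cA$ {\it admissible} if every
$\p_a$ is a cohomologically complete intersection.
\end{dfn}

Order $P$ by setting $a\le b$ if $\p_a\supset\p_b$, and put
$$d(a)=\dim S/\p_a,\qquad I=\bigcap_{a\in P}\p_a,\qquad
H_a=H^{n-d(a)}_{\p_a}(S).$$
Let $\q\supset I$ be a prime ideal. If $\q$ contains $\p_a$ and $\p_b$, then
it contains a minimal prime of $\p_a+\p_b$. So there is a smallest element
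$s(\q)\in P$ with $\p_{s(\q)}\subset\q$. We have
\begin{equation}\label{s}
s(\q)\le a\iff\p_a\subset\q .
\end{equation}
In particular, $\zero=s(\m)$ is the smallest element of $P$, and \S2 applies
to $(P,d)$.

\begin{thm}\label{main}
Let $\cA$ be an admissible arrangement. For every prime ideal $\q\supset I$
and all $i,j$, we have
$$\mu_i\bigl(\q,H^{n-j}_I(S)\bigr)=\dim_KH^{i+e}\bigl(C_j(s(\q))\bigr),
\qquad\text{where } e=\dim S/\q .$$
In particular, if $S$ is regular, then
$\lambda_{i,j}(S/I)=\dim_KH^i(C_j)$.
\end{thm}

For the proof, we turn $P$-modules into complexes of injective $S$-modules.
Let $E^\bullet$ be the minimal injective resolution of $S$. Since $S$ is
Gorenstein, $E^q=\bigoplus_{\height\q=q}E(S/\q)$. The component
$\delta_{\q,\q'}:E(S/\q)\to E(S/\q')$ of its differential is zero unless
$\q\subset\q'$. If $I\subset\q\subset\q'$, then $s(\q')\le s(\q)$. For a
$P$-module $M$, we can therefore set
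$$\Phi(M)^q=\bigoplus_{\substack{\q\supset I\\ \height\q=q}}
M_{s(\q)}\otimes_KE(S/\q),$$
and define a differential with the components
$(M_{s(\q)}\to M_{s(\q')})\otimes\delta_{\q,\q'}$. By transitivity, the
component of its square from $\q$ to $\q''$ is
$(M_{s(\q)}\to M_{s(\q'')})\otimes\sum_{\q'}\delta_{\q',\q''}\delta_{\q,\q'}$,
which is zero.

The functor $\Phi$ is exact. By \eqref{s},
\begin{equation}\label{Phi}
\Phi(\const)=\Gamma_I(E^\bullet),\qquad
\Phi(K_{\le a})=\Gamma_{\p_a}(E^\bullet).
\end{equation}
We extend $\Phi$ to bounded complexes by taking total complexes, where
homological degree $t$ is placed in cohomological degree $-t$. Then $\Phi$
preserves quasi-isomorphisms and short exact sequences of complexes.

\begin{prop}\label{recon}
Let $\cA$ be admissible. Then the following hold for all $j$.
\begin{itemize}
\item[(1)] $H^q(\Phi(\lin_j))=0$ for $q\ne n-j$, and
$H^{n-j}(\Phi(\lin_j))\cong H_I^{n-j}(S)$.
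\item[(2)] (cf.\ \cite{AGZ,ABZ}) The module $H_I^{n-j}(S)$ has a finite
decreasing filtration whose $i$-th quotient is
$\bigoplus_{d(a)=i}\rH_{j-i-1}(P_{>a})\otimes_KH_a$.
\end{itemize}
\end{prop}

\begin{proof}
The complex $\gr^i\lin_j$ is a sum of modules $K_{\le a}$ with $d(a)=i$,
placed in homological degree $j-i$. By \eqref{Phi} and admissibility,
$\Phi(\gr^i\lin_j)$ has cohomology only in degree $(n-i)-(j-i)=n-j$. By
Corollary~\ref{strand}, this cohomology is the sum in (2). The long exact
sequences of the filtration show that $\Phi(\lin_j)$ has cohomology only in
degree $n-j$, and that this module has a filtration as in (2).

It remains to identify the module. By what we have just proved,
$\Phi(W_{j+1})$ has cohomology only in degrees at most $n-j-1$, and
$\Phi(Q_\bullet/W_j)$ only in degrees at least $n-j+1$. The sequences
$$0\to W_{j+1}\to W_j\to\lin_j\to0,\qquad
0\to W_j\to Q_\bullet\to Q_\bullet/W_j\to0$$
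then give
$$H^{n-j}(\Phi(\lin_j))\cong H^{n-j}(\Phi(W_j))\cong
H^{n-j}(\Phi(Q_\bullet)).$$
Finally, $\Phi(Q_\bullet)$ is quasi-isomorphic to
$\Phi(\const)=\Gamma_I(E^\bullet)$.
\end{proof}

\noindent{\it Proof of Theorem~\ref{main}.}
Put $H=H_I^{n-j}(S)$, $c=s(\q)$ and $\kappa=\kappa(\q)$. By
Proposition~\ref{recon}, $\Phi(\lin_j)$ is a bounded complex of injectives
whose only cohomology is $H$, in degree $n-j$. Hence
$$\Ext^i_{S_\q}(\kappa,H_\q)\cong
H^{i+n-j}\bigl(\Hom_{S_\q}(\kappa,\Phi(\lin_j)_\q)\bigr).$$
The space $\Hom_{S_\q}(\kappa,E(S/\q')_\q)$ is $\kappa$ if $\q'=\q$, and is
zero otherwise. So, up to the sign of the differential, the Hom complex is
$(\lin_j)_c\otimes_K\kappa$, with homological degree $t$ placed in degree
$\height\q-t=n-e-t$. This equals $i+n-j$ exactly when $t=j-i-e$. Now apply
Corollary~\ref{strand}.
\qed

\begin{cor}\label{ass}
Let $\cA$ be admissible, and put $H=H^{n-j}_I(S)$.
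\begin{itemize}
\item[(1)] All Bass numbers of $H$ are finite, and all associated primes of
$H$ belong to $\cA$. The prime $\p_a$ is associated if and only if the map
$$(\partial_{a,b})_b:\rH_{j-d(a)-1}(P_{>a})\longrightarrow
\bigoplus_{\substack{b>a\\d(b)=d(a)+1}}\rH_{j-d(a)-2}(P_{>b})$$
is not injective.
\item[(2)] We have $H\cong\bigoplus_a\rH_{j-d(a)-1}(P_{>a})\otimes_KH_a$ if
and only if the differential of $C_j$ is zero.
\end{itemize}
\end{cor}

\begin{proof}
(1) Finiteness is clear from the theorem. Let $a=s(\q)$. The complex
$C_j(a)$ starts in degree $d(a)$, while $e\le d(a)$, with equality only for
$\q=\p_a$. So $\mu_0(\q,H)=0$ unless $\q=\p_a$, and $\mu_0(\p_a,H)$ is the
dimension of the kernel of the displayed map.

(2) If the differential is zero, then $\lin_j$ is the direct sum of its
terms, and Proposition~\ref{recon} gives the isomorphism. Conversely, assume
that there is such an isomorphism. Applying (1) to the arrangement
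$\{\p_b\}$, we see that $\mu_0(\p_a,H_b)$ is $1$ for $a=b$ and $0$
otherwise. Hence $\mu_0(\p_a,H)=\dim_K\rH_{j-d(a)-1}(P_{>a})$ for all $a$.
So every map in (1) is zero.
\end{proof}

\section{Subspace arrangements and other examples}
Let $S$ be a polynomial ring over $K$, localized at the origin. The ideal of
a linear subspace is generated by a regular sequence, so it is a
cohomologically complete intersection. Theorem~\ref{main} thus answers
Problem (I).

\begin{thm}\label{subspace}
Let $I\subset S$ be the ideal of a finite union of linear subspaces of
$K^n$. Let $P$ be the poset of their intersections, ordered by inclusion,
and let $d$ be the dimension. Then
$$\lambda_{i,j}(S/I)=\dim_KH^i(C_j).$$
More generally, all Bass numbers of the modules $H^{n-j}_I(S)$ are given by
Theorem~\ref{main}. In particular, the Lyubeznik numbers depend only on
$(P,d)$ and $\chara K$.
\end{thm}

\begin{exmp}
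Take $r\ge3$ subspaces of dimension $3$ in $K^5$, in general position. Any
two meet in a line, and any three meet only in $0$. The order complex of
$P_{>\zero}$ is the subdivided complete graph on $r$ vertices. The complex
$C_2$ is the inclusion of the cycle space of the complete graph, in degree
$0$, into its edge space, in degree $1$. The complex $C_3$ is $K^r$ in
degree $3$. So the non-zero Lyubeznik numbers are
$$\lambda_{1,2}=\binom r2-\binom{r-1}2=r-1,\qquad\lambda_{3,3}=r.$$
The filtration of $H^3_I(S)$ has $\binom{r-1}{2}$ copies of $E(S/\m)$ as a
quotient. Nevertheless, $\m$ is not an associated prime of $H^3_I(S)$.
\end{exmp}

The following vanishing theorems give further admissible arrangements.

\begin{thm}\label{vanish}
Let $\p\subset S$ be a prime ideal. Then $\p$ is a cohomologically complete
intersection in each of the following cases.
\begin{itemize}
\item[(1)] {\rm (\cite[Ch.~III, Proposition~4.1]{PS})} $\chara K>0$, and
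$S/\p$ is Cohen--Macaulay.
\item[(2)] {\rm (\cite{O,V,DT})} $\chara K=0$, and $S/\p$ is Cohen--Macaulay
of dimension at most $3$.
\item[(3)] {\rm (\cite{O,MP})} $K=\mathbb C$, and $S/\p$ has quotient
singularities.
\end{itemize}
\end{thm}

Here (2) is a case of the theorem that $\depth S/\p\ge t$ with $t\le3$
implies $H^q_\p(S)=0$ for $q>n-t$.

\begin{exmp}
Assume that $\chara K>0$.

(1) Let $J_G$ be the binomial edge ideal of a graph $G$ on $\{1,\dots,m\}$.
It is generated by the minors of a generic $2\times m$ matrix that are
indexed by the edges. For a set $T$ of columns and a partition $\pi$ of the
other columns, let $\p(T,\pi)$ be generated by the variables in the columns
of $T$ and the minors inside the blocks of $\pi$. This is a Cohen--Macaulay
prime ideal of dimension $\sum_{B\in\pi}(|B|+1)$. By \cite[\S3]{HH}, the
minimal primes of $J_G$, and those of a sum of two such ideals, have the
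same form. Hence the $\p(T,\pi)$ that contain $J_G$ form an admissible
arrangement, and Theorem~\ref{main} computes $\lambda_{i,j}(S/J_G)$. The
poset is independent of $K$.

(2) Let $K$ be algebraically closed, and embed a flag variety by the
complete linear system of an ample line bundle. The cones over its Schubert
varieties are Cohen--Macaulay by \cite{Ra}, and an intersection of Schubert
varieties is a union of Schubert varieties. So Theorem~\ref{main} computes
the Lyubeznik numbers of the cone over any union of Schubert varieties. Here
$P$ is the corresponding order ideal of the Bruhat order, and $d$ is the
length plus one.
\end{exmp}

\section{Toric face rings and local homology sheaves}
Let $X$ be a finite regular cell complex. Let $P_X$ be the poset of its open
cells, including the empty cell $\zero$, and put $d(a)=\dim a+1$. Fix an
incidence function $\varepsilon$ (\cite[\S6.2]{BH}), with
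$\varepsilon(v,\zero)=1$ for all vertices $v$.

Let $\cH_q$ be the {\it local homology sheaf} of $X$, that is, the sheaf
associated with the presheaf $U\mapsto H_q(X,X\setminus U)$. There is a
natural map
$$\alpha_q:\rH_q(X)\longrightarrow H^0(X;\cH_q).$$

\begin{dfn}
Set
$$\lambda_{i,j}(X)=\begin{cases}
\dim_K\ker\alpha_{j-1}&\text{if $i=0$,}\\
\dim_K\operatorname{coker}\alpha_{j-1}&\text{if $i=1$,}\\
\dim_KH^{i-1}(X;\cH_{j-1})&\text{if $i\ge2$.}
\end{cases}$$
These numbers depend only on $\chara K$ and the homeomorphism type of $X$.
\end{dfn}

\begin{prop}\label{cells}
For the poset $(P_X,d)$, we have $\dim_KH^i(C_j)=\lambda_{i,j}(X)$.
\end{prop}

\begin{proof}
For $a\ne\zero$, let $U_a$ be the union of the open cells $b\ge a$. If
$x\in a$, then $X\setminus U_a$ is a deformation retract of
$X\setminus\{x\}$. To see this, retract the punctured closed cells $b\ge a$
into their boundaries, in order of decreasing dimension. Hence $\cH_q$ is
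the cellular sheaf $a\mapsto H_q(X,X\setminus U_a)$. Its cohomology is
computed by the cellular cochain complex (see, for example, \cite{Cu}).

We use Zeeman's double complex \cite{Ze} as a projective resolution of
$\const$. For each pair $a\le b$ in $P_X$, take a copy of $K_{\le a}$ with
generator $[a,b]$, in homological degree $d(b)-d(a)$. Define
$$\partial[a,b]=\sum_{a\lessdot a'\le b}\varepsilon(a',a)\,[a',b]
+(-1)^{d(a)}\sum_{a\le b'\lessdot b}\varepsilon(b,b')\,[a,b'] .$$
Each of the two parts has square zero, and they anticommute. So we get a
complex $Z_\bullet$. Choose signs $\eta_i$ with
$\eta_{i+1}=-(-1)^i\eta_i$. Then $[a,a]\mapsto\eta_{d(a)}$ defines an
augmentation $Z_\bullet\to\const$.

Fix $c\in P_X$, and filter $(Z_\bullet)_c$ by $d(b)$. The piece belonging to
a cell $b>c$ is the cellular cochain complex on the cells $a$ with
$c\le a\le b$. If $c=\zero$, it computes the reduced cohomology of the
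closed ball $\bar b$. Otherwise it computes the cohomology of
$(\bar b,\bar b\setminus\{x\})$, where $x\in c$ is a boundary point of
$\bar b$. In both cases it is exact. The only remaining piece is spanned by
$[c,c]$, which the augmentation maps onto $K$. Thus $Z_\bullet$ resolves
$\const$.

Now apply Lemma~\ref{E1} to $Z_\bullet$. For fixed $a\ne\zero$, the elements
$[a,b]$ span the cellular chain complex of $(X,X\setminus U_a)$, up to a
shift and a sign. For $a=\zero$, they span the augmented chain complex of
$X$. The connecting maps come from the first sum in $\partial[a,b]$. So
$C_j$ is isomorphic to
$$\rH_{j-1}(X)\longrightarrow
\bigoplus_{\dim a=0}H_{j-1}(X,X\setminus U_a)\longrightarrow
\bigoplus_{\dim a=1}H_{j-1}(X,X\setminus U_a)\longrightarrow\cdots,$$
with $\rH_{j-1}(X)$ in degree $0$. This is the cellular cochain complex of
$\cH_{j-1}$, augmented by $\alpha_{j-1}$.
\end{proof}

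We recall the definition of a toric face ring from \cite{St,BKR,OY}. Assume
that any two closed cells of $X$ meet in a closed cell, possibly empty. A
{\it monoidal complex} on $X$ consists of a positive affine monoid $M_a$ for
each $a\in P_X$, and transitive embeddings $M_a\to M_b$ for $a\le b$. These
are required to identify the poset $\{a\mid a\le b\}$ with the poset of
faces of $M_b$. In particular, $M_a$ has rank $d(a)$.

The {\it toric face ring} $R$ has a $K$-basis of monomials $t^u$, where $u$
runs over the union (the direct limit) of the $M_a$. The product $t^ut^v$ is
$t^{u+v}$ if $u$ and $v$ lie in a common $M_a$, and is $0$ otherwise. The
monomials $t^u$ with $u\notin M_a$ span a prime ideal $\p_a$, and
\begin{equation}\label{primes}
R/\p_a\cong K[M_a],\qquad\p_a+\p_b=\p_{a\wedge b},\qquad\bigcap_a\p_a=0 .
\end{equation}
Lyubeznik numbers are taken at the maximal ideal $\m=\p_{\zero}$.

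\begin{thm}\label{toric}
Let $R$ be the toric face ring of a monoidal complex on $X$. Assume one of
the following conditions.
\begin{itemize}
\item[(a)] $\chara K>0$, and all $K[M_a]$ are Cohen--Macaulay.
\item[(b)] $\dim R\le3$, and all $K[M_a]$ are Cohen--Macaulay.
\item[(c)] All $M_a$ are normal and simplicial.
\end{itemize}
Then $\lambda_{i,j}(R)=\lambda_{i,j}(X)$ for all $i,j$. In particular, $R$
has the same Lyubeznik numbers as the Stanley--Reisner ring of any
triangulation of $X$.
\end{thm}

\begin{proof}
Write $R_\m=S/I$, where $S$ is a localized polynomial ring whose variables
map to monomials. By \eqref{primes}, the preimages of the $\p_a$ form an
arrangement with poset $(P_X,d)$, and their intersection is $I$.

This arrangement is admissible by Theorem~\ref{vanish}. In positive
characteristic, use part (1) and Hochster's theorem that normal monoid rings
are Cohen--Macaulay (\cite[\S6.3]{BH}). In characteristic $0$, use part (2)
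for (b) and part (3) for (c). For the latter, note that a normal simplicial
toric variety has quotient singularities. All the ideals are defined over
$\mathbb Q$, so the vanishing does not depend on the field of
characteristic $0$.

The equality now follows from Theorem~\ref{main} and
Proposition~\ref{cells}. A Stanley--Reisner ring satisfies (c), which gives
the last statement.
\end{proof}

\begin{exmp}\label{segre}
Let $\chara K=0$ and $m\ge3$. Let $R=S/I$ be defined by the $2\times2$
minors of a generic $2\times m$ matrix. This is a normal monoid ring of
dimension $m+1$, and $X$ is the polytope $\Delta^1\times\Delta^{m-1}$. Bruns
and Schw\"anzl \cite{BS} showed that $H^{2m-3}_I(S)\ne0$. The variety is
smooth of codimension $m-1<2m-3$ away from the origin, so this module is
supported at $\m$. Hence $\lambda_{0,3}(R)\ne0$.

A polynomial ring in $m+1$ variables also has an $m$-dimensional ball as its
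cell complex, and its only non-zero Lyubeznik number is $\lambda_{m+1,m+1}$.
So, in characteristic $0$, topological invariance fails for normal monoids
in every dimension at least $4$.
\end{exmp}

\begin{rem}
Theorem~\ref{main} and Proposition~\ref{cells} also apply to the face ring
of a simplicial poset, since its strata are affine spaces. This gives back
the invariance theorems of \cite{AY,SY}.
\end{rem}

\section{Arbitrary monoids in positive characteristic}
Let $\Sigma$ be a rational fan of pointed cones in $\R^r$, and let $X$ be
its intersection with the unit sphere. For each $\sigma\in\Sigma$, let
$M_\sigma\subset\Z^r$ be an affine monoid which spans the cone $\sigma$.
Assume that $M_\tau=M_\sigma\cap\tau$ for every face $\tau$ of $\sigma$.
These data form a monoidal complex on $X$, and we call its ring $R$ a
{\it toric face ring of $\Sigma$}.

If the monoids are not normal, the strata need not be cohomologically
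complete intersections, even in positive characteristic. The conclusion of
Theorem~\ref{toric} still holds.

\begin{thm}\label{all}
Assume that $\chara K=p>0$. For every toric face ring $R$ of a fan, we have
$\lambda_{i,j}(R)=\lambda_{i,j}(X)$ for all $i,j$.
\end{thm}

Taking the fan of faces of one cone, we obtain the following. By
Example~\ref{segre}, it is false in characteristic $0$.

\begin{cor}
Let $M$ be a positive affine monoid of rank $d$, and assume that
$\chara K>0$. Then $\lambda_{d,d}(K[M])=1$, and all other Lyubeznik numbers
of $K[M]$ are zero.
\end{cor}

We prove Theorem~\ref{all} by passing to a Veronese subring. The method is
that used by W.~Zhang \cite{Zh} for projective schemes. Since our grading
need not be positive, we give the details. Local cohomology and $\Ext$
commute with extension of the ground field, so we may assume that $K=\F_p$.

The ring $R$ is $\Z^r$-graded. For each monomial $f$, the homogeneous
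components of $R_f$ have dimension at most one. By the \v Cech complex, the
components of $H=H^j_\m(R)$ are therefore finite dimensional. Let
$$\Omega=\bigoplus_{u\in\Z^r}\Hom_K(H_{-u},K)$$
be the graded dual of $H$.

We claim that $\Omega$ is finitely generated, with $\m$-adic completion
$\widehat\Omega=\Hom_K(H,K)$. Indeed, $\Omega/\m^t\Omega$ is the dual of the
finite dimensional space $(0:_H\m^t)$. Each $H_{-u}$ lies in $(0:_H\m^t)$
for large $t$, and then $(\m^t\Omega)_u=0$. So homogeneous elements that
generate $\Omega/\m\Omega$ generate $\Omega$. The description of
$\widehat\Omega$ follows by taking the inverse limit.

Let $\varphi:H\to H$ be the natural Frobenius action. Let
$\psi(f)=f\circ\varphi$ be its transpose, acting on $\Omega$ and on
$\widehat\Omega$. It has two properties:
\begin{itemize}
\item[(i)] $\psi(x^pf)=x\psi(f)$ for all $x\in R$;
\item[(ii)] $\psi$ maps degree $pu$ to degree $u$, and kills all degrees
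outside $p\Z^r$.
\end{itemize}
By (i), $\psi$ extends to localizations by $\psi(f/x^{pt})=\psi(f)/x^t$. It
thus induces an operator $\psi$, again satisfying (i) and (ii), on
$$A^{i,j}(R)=H^i_\m(\Omega)=H^i_\m(\widehat\Omega).$$

\begin{lem}[cf.\ \cite{Zh}]\label{frob}
With $A=A^{i,j}(R)$, we have
$$\lambda_{i,j}(R)=\dim_K\varinjlim
\bigl(A_0\xrightarrow{\ \psi\ }A_0\xrightarrow{\ \psi\ }\cdots\bigr).$$
\end{lem}

\begin{proof}
Write the completion of $R$ as $S/I$, where $S=K[[x_1,\dots,x_n]]$. For
$q=p^e$, let $S_q$ be the ring $S$, viewed as an $S$-algebra by
$x\mapsto x^q$. It is a free $S$-module of finite rank. So
$$H^j_\m(S/I^{[q]})\cong S_q\otimes_SH.$$
The map induced by $S/I^{[pq]}\to S/I^{[q]}$ is
$s\otimes h\mapsto s\otimes\varphi(h)$. Local duality and adjunction give
$$\Ext_S^{n-j}(S/I^{[q]},S)\cong\Hom_K(S_q\otimes_SH,K)\cong
\Hom_S(S_q,\widehat\Omega),$$
where the module structure comes from multiplication in $S_q$. Hence
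$$H_I^{n-j}(S)\cong\varinjlim_q\Hom_S(S_q,\widehat\Omega),$$
with the transition maps $g\mapsto\psi\circ g$.

The functor $\Hom_S(S_q,-)$ is exact and commutes with localization, and
$\m^{[q]}$ is $\m$-primary. Applying the \v Cech complex, we get
$$H^i_\m(H_I^{n-j}(S))\cong\varinjlim_q\Hom_S(S_q,A),$$
with transition maps of the same form. The socle of $\Hom_S(S_q,A)$ consists
of the maps that vanish on the maximal ideal of $S_q$. Evaluation at $1$
identifies it with $\Soc A$, and the transition maps become $\psi$. By
\cite{HuS,L}, $\lambda_{i,j}(R)$ is the dimension of the socle of
$H^i_\m(H_I^{n-j}(S))$. Thus
$$\lambda_{i,j}(R)=\dim_K\varinjlim(\Soc A,\psi).$$

An element $a\in A$ is killed by $\m^{[q]}$ for some $q=p^e$, and then
$\psi^e(a)\in\Soc A$ by (i). So the limit does not change when $\Soc A$ is
replaced by $A$. By (ii), every homogeneous element of non-zero degree is
killed by a power of $\psi$. So we may further replace $A$ by $A_0$.
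\end{proof}

\noindent{\it Proof of Theorem~\ref{all}.}
Each monoid $\sigma\cap\Z^r$ is finitely generated, and each of its elements
has a positive multiple in $M_\sigma$. So there is $N\ge1$ with
$N(\sigma\cap\Z^r)\subset M_\sigma$ for all $\sigma\in\Sigma$. Then
$$R'=\bigoplus_{u\in N\Z^r}R_u$$
is the toric face ring of $\Sigma$ with the normal monoids
$\sigma\cap N\Z^r$. By Theorem~\ref{toric},
$\lambda_{i,j}(R')=\lambda_{i,j}(X)$.

Let $\m'=\m\cap R'$. The radical of $\m'R$ is $\m$, and $R'$ is a direct
summand of $R$ as an $R'$-module. Hence $H^j_{\m'}(R')$ is the part of
$H^j_\m(R)$ with degrees in $N\Z^r$, and this inclusion commutes with
$\varphi$. Dualizing, we obtain a split surjection $\Omega\to\Omega'$ of
graded $R'$-modules, where $\Omega'$ is the graded dual of $H^j_{\m'}(R')$.
It commutes with $\psi$, and its kernel has no degrees in $N\Z^r$.

Now apply $H^i_{\m'}(-)$. The resulting map $A^{i,j}(R)\to A^{i,j}(R')$
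commutes with $\psi$, and it is bijective in degree $0$. By
Lemma~\ref{frob}, $\lambda_{i,j}(R)=\lambda_{i,j}(R')$.
\qed

\end{document}
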